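\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

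\title[A probabilistic fractal Weyl law]
{A probabilistic fractal Weyl law for open quantum baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider open quantum baker's maps on a $2n$-dimensional torus, with a
trapped set of dimension $2\delta$, and add a random matrix of size $N^{-p}$,
where $p$ is arbitrarily large or tends slowly to infinity. We prove that almost
surely the number of eigenvalues in a set $\Omega$ away from the origin is
$N^\delta\mu(\Omega)+o(N^\delta)$. The measure $\mu$ is rotation invariant and
independent of the noise. Its radial part is the limiting distribution of the
decay rates of the singular values of the fractal uncertainty operator. It is
non-zero whenever an explicit minor of a fixed Fourier matrix is non-zero.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}
\label{int}

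Christiansen--Zworski \cite{CZ}, following Hager--Sj\"ostrand \cite{HS}, showed
that a polynomially small amount of noise makes the eigenvalues of a non-normal
quantized observable on a torus obey a Weyl law on average. Their conjecture
that the law holds almost surely was proved by Vogel \cite{Vo}, and there are
now versions for K\"ahler manifolds \cite{Ol} and for random potentials
\cite{Be}. All of these results count a positive proportion of the eigenvalues.
Here we prove a law of the same kind for the much thinner part of the spectrum
which is the subject of the fractal Weyl conjecture of chaotic scattering
\cite{LSZ,NZ,No}. That conjecture predicts that the number of long-lived
resonances is asymptotic to a power of the Planck constant given by half the
dimension of the trapped set.

We use the standard model on the quantized torus, in the form given to it by
Dyatlov--Jin \cite{DJ}. Fix a base $M\geq4$ and an alphabet
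$\cA\subset\{1,\dots,M-2\}^n$ with $|\cA|\geq2$. Put
\[
\gamma_a(x)=\frac{x+a}{M},\qquad X_0=[0,1]^n,\qquad
X_{k+1}=\bigcup_{a\in\cA}\gamma_a(X_k),\qquad \cC=\bigcap_kX_k .
\]
The Cantor set $\cC\subset(0,1)^n$ has dimension $\delta=\log|\cA|/\log M$. The
open baker's map of $\TT^{2n}$ sends $(\gamma_ax,\xi)$ to $(x,\gamma_a\xi)$,
$a\in\cA$, and its trapped set is $\cC\times\cC$.

To quantize it, let $N=M^k$, $N'=N/M$, $\ZZ_N^n=\{0,\dots,N-1\}^n$ and
$e(t)=e^{2\pi it}$. Let $\F_N=N^{-n/2}(e(-j\cdot m/N))_{j,m\in\ZZ_N^n}$ be the
discrete Fourier transform. Choose $\chi\in C^\infty_{\rm c}((0,1)^n;[0,1])$
equal to $1$ near $\cC$, and define on $\ell^2(\ZZ_N^n)$
\begin{equation}
\label{eq:B}
B_N\defeq\F_N^*\sum_{a\in\cA}\Pi_a^*\,\chi_{N'}\F_{N'}\chi_{N'}\,\Pi_a .
\end{equation}
Here $\Pi_au(j)=u(j+aN')$ for $j\in\ZZ^n_{N'}$, and $\chi_{N'}$ is multiplication
by $\chi(j/N')$.

Two more operators enter the result. The first is the fractal uncertainty
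operator
\begin{equation}
\label{eq:fup}
\cT_k\defeq\one_{X_k}\F_h\one_{X_k}:L^2(\RR^n)\to L^2(\RR^n),\qquad
h=\frac1{2\pi N},
\end{equation}
where $\F_h$ is the unitary semiclassical Fourier transform. The second is the
matrix $F_\cA\defeq M^{-n/2}(e(a\cdot b/M))_{a,b\in\cA}$.

Let $Q_N$ be an $N^n\times N^n$ matrix whose entries are independent copies of a
fixed real or complex random variable with mean $0$ and variance $1$.
Eigenvalues are counted with algebraic multiplicity, and $s_1\geq s_2\geq\cdots$
denote singular values.

\medskip
\noindent
{\bf Theorem.} {\em There is a rotation invariant Radon measure $\mu$ on
$\CC\setminus\{0\}$, depending only on $M$ and $\cA$, with the following
properties.

{\rm(i)} For every $r_0>0$ there is $p_0$ such that for every $p\geq p_0$, almost
surely,
\begin{equation}
\label{eq:tm}
|\Spec(B_N+N^{-p}Q_N)\cap\Omega|=N^\delta\mu(\Omega)+o(N^\delta),\qquad
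N=M^k\to\infty,
\end{equation}
for all Borel sets $\Omega$ with $\overline\Omega\subset\{|z|>r_0\}$ and
$\mu(\partial\Omega)=0$. There is also a sequence $p=p_N\to\infty$ for which,
almost surely, \eqref{eq:tm} holds whenever $0\notin\overline\Omega$ and
$\mu(\partial\Omega)=0$.

{\rm(ii)} If $r>0$ and $\mu(\{|z|=r\})=0$, then
\begin{equation}
\label{eq:mu}
\mu(\{|z|>r\})=\lim_{k\to\infty}N^{-\delta}\,|\{j:s_j(\cT_k)>r^k\}| .
\end{equation}

{\rm(iii)} The support of $\mu$ lies in $\{|z|\leq M^{-(n-\delta)/2}\}$. If
$\det F_\cA\neq0$, then
\[
\mu(\{|z|\geq\|F_\cA^{-1}\|^{-1}\})\geq1,\qquad
\mu(\{|z|>r\})>0\ \text{ for }\ 0<r<|\det F_\cA|^{1/|\cA|}.
\]}

\noindent
{\bf Remark.} For $n=1$ we have $\det F_\cA\neq0$ for every alphabet when $M$ is
prime, by Chebotarev's theorem that all minors of $\F_M$ are then non-zero (see
\cite{Ta}). For any $M$ it holds when $\cA$ consists of consecutive digits, by
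Vandermonde's formula, and the condition is preserved by products of alphabets.
For $M=4$, $\cA=\{1,2\}$, the coefficient in \eqref{eq:tm} for
$\Omega=\{|z|>r\}$ is positive if $r<2^{-3/4}$ and zero if $r>2^{-1/2}$. If
$F_\cA$ is a multiple of a unitary matrix, as for $M=6$, $\cA=\{1,4\}$, then
$\mu$ has mass at least $1$ on the circle $|z|=M^{-(n-\delta)/2}$.

\medskip

The theorem gives the fractal Weyl law in its strong form, with a coefficient
and with equidistribution in the angle. When $p_N\to\infty$ the perturbation is
$\cO(N^{-\infty})$, so the perturbed matrix is microlocally the same
quantization of the same map. Part (ii) says what the coefficient is. The fractal
uncertainty principle of \cite{DJ} bounds the spectral radius of $B_N$ using the
largest singular value of $\cT_k$. By \eqref{eq:mu}, the remaining singular
values determine the whole distribution of the perturbed eigenvalues.

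Fractal upper bounds for resonances go back to Sj\"ostrand \cite{Sj}; see also
\cite{GLZ,SZ2}, and \cite{NSZ} for general open quantum maps. For \eqref{eq:B}
with $n=1$, the number of eigenvalues outside a fixed disc was shown to be
$\cO(N^{\delta+\epsilon})$ in \cite{DJ} and $\cO(N^\delta)$ by Li \cite{Li}.
Better bounds for $|z|>M^{-(1-\delta)/2}$ are in \cite{DJ,Cu}.
Nonnenmacher--Zworski \cite{NZ} obtained asymptotics for a solvable model, in
which $\F_N$ is replaced by the Walsh transform and the eigenvalues are computed
explicitly from a matrix such as $F_\cA$. We know of no earlier identification
of the limiting distribution for \eqref{eq:B}.

The proof has two consequences for $B_N$ itself, both contained in Proposition
\ref{p:crit}. First, for every $r>0$,
\begin{equation}
\label{eq:jen}
\limsup_{N\to\infty}N^{-\delta}\sum_{\lambda\in\Spec(B_N)}
\log_+\frac{|\lambda|}{r}\leq\int\log_+\frac{|\lambda|}{r}\,d\mu(\lambda).
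\end{equation}
By the theorem, no smaller constant is possible in a bound which is stable under
$\cO(N^{-\infty})$ perturbations. Second, \eqref{eq:tm} holds with no noise if
the resolvent of $B_N$ is polynomially bounded on a fixed positive proportion of
each disc in $\CC\setminus\{0\}$. We do not prove such a resolvent bound, nor do
we show that $\mu\neq0$ when $F_\cA$ is singular. This leaves the following
statement open.

\medskip
\noindent
{\bf Conjecture.} {\em For $n=1$ and every $(M,\cA,\chi)$ as above, $\mu\neq0$
and \eqref{eq:tm} holds with $Q_N=0$.}
\medskip

To explain the method, we begin with an argument that does not work. The matrix
$B_N$ is closely related to a transfer operator $\cL_k$. For $\ell\leq k$, that
is up to the Ehrenfest time, the singular values of $\cL_k^\ell$ do not depend on
$k$ apart from their multiplicity. Yamamoto's formula
$|\lambda_j(T)|=\lim_\ell s_j(T^\ell)^{1/\ell}$ \cite{Ya} then suggests, for
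generic $r$,
\[
\begin{split}
|\Spec(\cL_k)\cap\{|z|>r\}|&=\lim_{\ell\to\infty}|\{j:s_j(\cL_k^\ell)>r^\ell\}|\\
&\stackrel{?}{\approx}|\{j:s_j(\cL_k^k)>r^k\}|\approx N^\delta\mu(\{|z|>r\}).
\end{split}
\]
The marked step exchanges the limits in $\ell$ and in $k$, and it fails for a
long Jordan block.

Noise is known to repair such failures at the level of the whole empirical
measure \cite{Sn,GWZ}, and $\mu$ is an analogue of the Brown measure as described
by Haagerup--Schultz \cite{HaSc}. Those results have errors $o(N^n)$, which are
too large here. There is also a real obstruction: Jordan blocks of length
comparable to $\log N$ lead to limits which depend on $p$ \cite{FPZ}, and
$\log N$ is exactly the time scale we control. To exclude such blocks we must
show that $I-\cL_k/z$ has only $o(N^\delta/\log N)$ polynomially small singular
values.

We deduce this by comparing the singular values of $\cL_k^\ell$ and
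$\cL_k^{2\ell}$ for $\ell=\lfloor k/2\rfloor$. The tool is Proposition
\ref{p:aval}. It is modelled on the avalanche principle of Goldstein--Schlag
\cite{GS}, with the usual gap between singular values replaced by a correction
of small rank.

In \S\ref{tro} we construct $\mu$, prove (ii) and (iii), and relate $B_N$ to
$\cL_k$. The linear algebra is in \S\ref{sv}. In \S\ref{rdp} a Grushin problem
reduces the counting to a regularized determinant which does not involve the
noise, and \S\ref{pot} evaluates it. The only input from random matrix theory is
a bound of Tao--Vu on the smallest singular value.

\section{Baker's maps and transfer operators}
\label{tro}

\subsection{Notation and review of standard inequalities}

We write
\[
d\defeq N^\delta=|\cA|^k ,
\]
and $|\cdot|$ is the maximum norm on $\CC^n$. Constants may depend on $M$, $\cA$
and $\chi$. For a word $w=w_1\cdots w_\ell\in\cA^\ell$ we denote by $\bar w$ the
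reversed word, and we put
\[
j_w=\sum_{i=1}^\ell M^{\ell-i}w_i\in\ZZ^n,\qquad
\gamma_w(x)=\gamma_{w_1}\circ\cdots\circ\gamma_{w_\ell}(x)=\frac{x+j_w}{M^\ell}.
\]

For a matrix or a compact operator $T$ let $\|T\|_1=\sum_js_j(T)$ and
\[
\cN(T,t)\defeq|\{j:s_j(T)>t\}|,\qquad
\varphi(T)\defeq\sum_j\log_+s_j(T)=\max_{m\geq0}\ \log\prod_{j\leq m}s_j(T).
\]
We use the following classical inequalities \cite{Bh,Si}:
\begin{gather}
\label{eq:horn}
\prod_{j\leq m}s_j(ST)\leq\prod_{j\leq m}s_j(S)s_j(T),\qquad
|\det(I+T)|\leq\prod_j(1+s_j(T)),\\
\label{eq:pert}
|s_j(T+E)-s_j(T)|\leq\|E\|,\qquad s_{j+\rank E}(T+E)\leq s_j(T),\\
\label{eq:mirsky}
\sum_j|s_j(T+E)-s_j(T)|\leq\|E\|_1 .
\end{gather}
The first inequality in \eqref{eq:horn} gives
\begin{equation}
\label{eq:sub}
\varphi(ST)\leq\varphi(S)+\varphi(T),\qquad
\sum_js_j(T^\ell)^{1/\ell}\leq\|T\|_1 ,
\end{equation}
the second bound because weak log-majorization implies weak majorization.

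\subsection{The transfer operator}

As in \cite{GLZ}, we use holomorphic functions on polydiscs of radius comparable
to $1/N$ covering $\cC$. After rescaling, each of these becomes $\{|s|<2\}$. Let
$H$ be the Hardy space of that polydisc, with orthonormal basis $(s/2)^\beta$,
$\beta\in\mathbb N^n$. The norm in $H$ is at most the supremum norm. Each
derivative of $f\in H$ is $\cO(\|f\|)$ on $\{|s|\leq3/2\}$. For $b\in\cA$, the
map $\gamma_b$ sends $\{|s|\leq2\}$ into $\{|s|\leq1\}$, and $\{|s|\leq3\}$ into
$\{|s|\leq3/2\}$.

On $\cH_k=\bigoplus_{w\in\cA^k}H$ define
\begin{equation}
\label{eq:L}
(\cL_kf)_{vb}(s)\defeq M^{-n/2}\sum_{a\in\cA}e(a\cdot\gamma_bs)\,f_{av}(\gamma_bs),
\qquad v\in\cA^{k-1},\ b\in\cA,
\end{equation}
and put $G_\ell\defeq\cL_\ell^\ell$.

\begin{lem}
\label{l:power}
For $1\leq\ell\leq k$, $v\in\cA^{k-\ell}$ and $b\in\cA^\ell$,
\begin{equation}
\label{eq:Lpow}
(\cL_k^\ell f)_{vb}(s)=M^{-n\ell/2}\sum_{a\in\cA^\ell}
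e(j_{\bar a}\cdot\gamma_bs)\,f_{av}(\gamma_bs).
\end{equation}
The singular values of $\cL_k^\ell$ are those of $G_\ell$, each repeated
$|\cA|^{k-\ell}$ times. The operator $G_1$ is of trace class, so that
$\|\cL_k\|\leq C$ and $\|\cL_k\|_1\leq Cd$.
\end{lem}

\begin{proof}
Assume \eqref{eq:Lpow} for some $\ell<k$. Let $v\in\cA^{k-\ell-1}$,
$b\in\cA^\ell$ and $b'\in\cA$. Then
\[
(\cL_k^{\ell+1}f)_{vbb'}(s)=M^{-n(\ell+1)/2}\sum_{a'\in\cA}\sum_{a\in\cA^\ell}
e(a'\cdot\gamma_{b'}s+j_{\bar a}\cdot\gamma_{bb'}s)f_{aa'v}(\gamma_{bb'}s).
\]
Since $M^\ell\gamma_{bb'}s-\gamma_{b'}s\in\ZZ^n$ and
$j_{\overline{aa'}}=M^\ell a'+j_{\bar a}$, this is \eqref{eq:Lpow} for $\ell+1$.

The coefficients in \eqref{eq:Lpow} do not involve $v$. Hence, up to a
permutation of the components, $\cL_k^\ell$ is a direct sum of $|\cA|^{k-\ell}$
copies of $G_\ell$. Finally, $G_1$ maps the basis vector $(s/2)^\beta$ in any
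component to a vector of norm $\cO(2^{-\beta_1-\cdots-\beta_n})$, and these
bounds are summable.
\end{proof}

\subsection{The limiting measure}
\label{lm}

For $r>0$ put
\[
\nu_\ell(r)=\frac{\cN(G_\ell,r^\ell)}{|\cA|^\ell},\qquad
\Phi_\ell(r)=\frac{\varphi(r^{-\ell}G_\ell)}{\ell|\cA|^\ell}
=\int_r^\infty\nu_\ell(t)\frac{dt}t .
\]
By Lemma \ref{l:power}, $\ell\Phi_\ell(r)=|\cA|^{-k}\varphi((\cL_k/r)^\ell)$ for
every $k\geq\ell$. So $\ell\Phi_\ell(r)$ is subadditive in $\ell$ by
\eqref{eq:sub}, and
\[
\Phi(r)\defeq\lim_{\ell\to\infty}\Phi_\ell(r)\in[0,\infty)
\]
exists.

The functions $\Phi_\ell$ are convex and non-increasing in $\log r$, and they
vanish for $r\geq\|G_1\|$. The same is then true of $\Phi$. Thus
$\Phi(r)=\int_r^\infty\nu(t)\,dt/t$ with $\nu\geq0$ non-increasing and right
continuous. Derivatives of convergent convex functions converge wherever the
limit is differentiable, so
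\begin{equation}
\label{eq:nu}
\nu_\ell(r)\longrightarrow\nu(r)\quad\text{at every point of continuity of }\nu .
\end{equation}
We define $\mu$ as the rotation invariant measure on $\CC\setminus\{0\}$ with
$\mu(\{|z|>r\})=\nu(r)$. Then
\begin{equation}
\label{eq:lap}
\Phi(r)=\int\log_+\frac{|\lambda|}r\,d\mu(\lambda),\qquad
\Delta_z\Phi(|z|)=2\pi\mu\ \text{ on }\CC\setminus\{0\}.
\end{equation}

\begin{prop}
\label{p:fup}
Part {\rm(ii)} of the theorem holds for this measure.
\end{prop}

\begin{proof}
Let $\Theta_0:H\to L^2([0,1]^n)$ be the restriction, and define
$\Theta_1:L^2([0,1]^n)\to H$ by
$\Theta_1g(s)=\int_{[0,1]^n}e(s\cdot\sigma)g(\sigma)\,d\sigma$. Both maps are
bounded, and we let them act componentwise. By \eqref{eq:Lpow},
$\Theta_0G_\ell\Theta_1$ has the kernel
\[
M^{-n\ell/2}\,e\big((j_b+s)\cdot(j_{\bar a}+\sigma)/M^\ell\big).
\]
In the variables $\gamma_bs,\gamma_{\bar a}\sigma\in X_\ell$ this operator
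becomes $\cT_\ell^*$, so it has the same singular values as $\cT_\ell$. In
particular $s_j(\cT_\ell)\leq Cs_j(G_\ell)$. If $\nu$ is continuous at $r$, then
\eqref{eq:nu} gives
\[
\limsup_{\ell\to\infty}|\cA|^{-\ell}\cN(\cT_\ell,r^\ell)\leq\nu(r).
\]

For the opposite inequality we claim that, for $1\leq m\leq k$ and any integer
$q\geq1$, there are operators $V,V'$ with
\begin{equation}
\label{eq:fact}
\begin{gathered}
\|\cL_k^m-V\Theta_0\|+\|\cL_k^m-\Theta_1V'\|\leq C_qC^mM^{-mq},\\
\|V\|+\|V'\|\leq C_qC^m,
\end{gathered}
\end{equation}
where $C$ does not depend on $q$. By \eqref{eq:Lpow}, each row and column of the
block matrix $\cL_k^m$ has $|\cA|^m$ non-zero entries. Up to constants of modulus
at most $1$, these have the form
\[
f\longmapsto e(j_{\bar a}\cdot s/M^m)f(\gamma_bs),\qquad a,b\in\cA^m,
\]
and the exponential is bounded on $\{|s|\leq2\}$ uniformly in $m$. It suffices to
factor each entry. Let $\|f\|\leq1$.

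By Taylor's formula, on $\{|s|\leq2\}$ the function $f\circ\gamma_b$ is a
polynomial of degree $<q$ up to an error $\cO_q(M^{-mq})$. Let $P$ be the
orthogonal projection of $L^2([0,1]^n)$ onto such polynomials, regarded as a map
into $H$. Then
\[
f\circ\gamma_b=P\big((\Theta_0f)\circ\gamma_b\big)+\cO_q(M^{-mq}).
\]
Composition with $\gamma_b$ has norm $M^{nm/2}$ on $L^2([0,1]^n)$. This gives $V$.

The monomials are linearly independent in $L^2([0,1]^n)$, so the Taylor
polynomial of degree $<q$ of $\Theta_1g$ at $0$ can be prescribed. Hence there is
$g$, linear in $f$ and with $\|g\|\leq C_q$, such that
$f(\gamma_bs)=\Theta_1g(s/M^m)+\cO_q(M^{-mq})$ for $|s|\leq2$. Moreover
\[
e(j_{\bar a}\cdot s/M^m)\,\Theta_1g(s/M^m)
=\int_{[0,1]^n}e(s\cdot\gamma_{\bar a}\sigma)g(\sigma)\,d\sigma
=\Theta_1\tilde g(s),
\]
with $\|\tilde g\|=M^{nm/2}\|g\|$. This gives $V'$ and proves \eqref{eq:fact}.

Now let $\rho>r$ be a point of continuity of $\nu$. Take
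$m=\lceil\epsilon\ell\rceil$ and $k=\ell+2m$. By \eqref{eq:fact},
\[
G_k=\cL_k^m\cL_k^\ell\cL_k^m
=V(\Theta_0\cL_k^\ell\Theta_1)V'+\cO_q(C^kM^{-mq}).
\]
The operator in parentheses has the singular values of $\cT_\ell$, each repeated
$|\cA|^{2m}$ times. First fix $\epsilon>0$ so small that
$\rho^{1+2\epsilon}C^{-2\epsilon}>r$. Then fix $q$ so large that the error is at
most $\rho^k/2$ for large $\ell$. For large $\ell$ we get
\[
\cN(G_k,\rho^k)\leq|\cA|^{2m}\,\cN\big(\cT_\ell,\tfrac12C_q^{-2}C^{-2m}\rho^k\big)
\leq|\cA|^{2m}\cN(\cT_\ell,r^\ell).
\]
Thus $\liminf_\ell|\cA|^{-\ell}\cN(\cT_\ell,r^\ell)\geq\nu(\rho)$, and we let
$\rho\downarrow r$.
\end{proof}

The next proof uses the factorization behind the fast Fourier transform. In
\cite{DJ} the same structure gives upper bounds on norms.

\begin{prop}
\label{p:pos}
Part {\rm(iii)} of the theorem holds.
\end{prop}

\begin{proof}
The set $X_k$ has volume $N^{\delta-n}$, so
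$\sum_js_j(\cT_k)^2=N^{2\delta-n}$. Hence
$N^{-\delta}\cN(\cT_k,r^k)\leq(M^{\delta-n}/r^2)^k$, and the statement about the
support follows from \eqref{eq:mu}.

Compress $G_\ell$ to the constant functions in each component. After reordering
the columns, the result is the matrix
$T_\ell=M^{-n\ell/2}(e(j_b\cdot j_a/M^\ell))_{b,a\in\cA^\ell}$. Therefore
$s_j(G_\ell)\geq s_j(T_\ell)$. Write $b=b_1b'$ and $a=a'a_\ell$, where $b_1$ and
$a_\ell$ are letters. Then
\[
\frac{j_b\cdot j_a}{M^\ell}\equiv\frac{b_1\cdot a_\ell}M
+\frac{j_{b'}\cdot a_\ell}{M^\ell}+\frac{j_{b'}\cdot j_{a'}}{M^{\ell-1}}\pmod1 .
\]
So, up to permutations, $T_\ell=(I\otimes F_\cA)\,U\,(T_{\ell-1}\otimes I)$ with
$U$ diagonal and unitary. If $F_\cA$ is invertible, induction gives
\[
\|T_\ell^{-1}\|\leq\|F_\cA^{-1}\|^\ell,\qquad
|\det T_\ell|=|\det F_\cA|^{\ell|\cA|^{\ell-1}}.
\]
By the first bound, $\nu_\ell(r)\geq1$ for $r<\|F_\cA^{-1}\|^{-1}$. By the
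identity, $\Phi_\ell(r)\geq\log(|\det F_\cA|^{1/|\cA|}/r)$. Letting
$\ell\to\infty$ gives both claims, since $\Phi(r)>0$ implies $\nu(r)>0$.
\end{proof}

\subsection{Action of $B_N$ on plane waves}

Let $\cC(t)$ be the closed $t$-neighbourhood of $\cC$ in $\RR^n$. Fix $c>0$ with
$\chi=1$ on $\cC(3c)$, and an integer $i_0$ with $M^{-i_0}<c$. Each $\gamma_a$
maps $\cC(t)$ into itself. For a word $w$ put
\[
\chi_w\defeq\prod_v\chi\circ\gamma_v ,
\]
where $v$ runs over the suffixes of $w$ other than $w$, the empty one included.
Then $\chi_{wa}=\chi\cdot(\chi_w\circ\gamma_a)$, and $\chi_w=1$ on $\cC(3c)$.
Suffixes of length at least $i_0$ contribute the factor $1$ on $[0,1]^n$. Hence,
for words of length at least $i_0$, $\chi_w$ depends only on the last $i_0$
letters. In particular there are only finitely many different functions $\chi_w$.

For $g\in C^\infty([0,1]^n)$ and $\xi\in\CC^n$ define
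$\psi[g,\xi]\in\ell^2(\ZZ_N^n)$ by
\[
\psi[g,\xi](j)=g(j/N)\,e(j\cdot\xi).
\]
Call $\xi$ {\em admissible} if $\Re\xi\in\cC(c)$ and $|\Im\xi|\leq2/N$. The maps
$\gamma_a$ preserve admissibility.

\begin{lem}
\label{l:wave}
Uniformly for admissible $\xi$, and for $g$ in a bounded subset of
$C^\infty([0,1]^n)$,
\begin{equation}
\label{eq:wave}
B_N\psi[g,\xi]=M^{-n/2}\sum_{a\in\cA}e(N'a\cdot\xi)\,
\psi[\chi\cdot(g\circ\gamma_a),\gamma_a\xi]+\cO(N^{-\infty}).
\end{equation}
In addition, for all $u\in\ell^2(\ZZ_N^n)$,
\begin{equation}
\label{eq:loc}
\F_NB_N^{i_0}u(m)=\cO(N^{-\infty})\|u\|\quad\text{if }m/N\notin\cC(c).
\end{equation}
\end{lem}

\begin{proof}
For $g\in C_{\rm c}^\infty((0,1)^n)$ put
$\hat g(y)=\int g(x)e(-x\cdot y)\,dx$. This function decreases rapidly on
$\{|\Im y|\leq2\}$. Poisson summation gives
\begin{equation}
\label{eq:poisson}
\F_N\psi[g,\xi](m)=N^{n/2}\sum_{q\in\ZZ^n}\hat g(m-N\xi+Nq),\qquad m\in\ZZ_N^n .
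\end{equation}
If $\xi$ is admissible, then $\Re\xi$ is at distance at least $2c$ from the
boundary of the cube. The terms with $q\neq0$ then sum to $\cO(N^{-\infty})$.

Now let $g\in C^\infty([0,1]^n)$ and $g_a=\chi\cdot(g\circ\gamma_a)$. We have
\[
\chi_{N'}\Pi_a\psi[g,\xi](j)=e(N'a\cdot\xi)\,g_a(j/N')\,e(j\cdot\xi).
\]
Using \eqref{eq:poisson} with $N'$ in place of $N$, we get for $a\in\cA$ and
$m\in\ZZ^n_{N'}$
\begin{equation}
\label{eq:entry}
\begin{split}
&\F_NB_N\psi[g,\xi](m+aN')\\
&\qquad=e(N'a\cdot\xi)\,\chi(m/N')\,(N')^{n/2}\sum_q\hat g_a(m-N'\xi+N'q).
\end{split}
\end{equation}
All other entries of $\F_NB_N\psi[g,\xi]$ vanish.

For admissible $\xi$ only $q=0$ matters. That term is negligible unless
$|m/N'-\Re\xi|\leq c$, and in that case $\chi(m/N')=1$. On the other hand,
\eqref{eq:poisson} gives
\[
\F_N\psi[g_a,\gamma_a\xi](m+aN')=N^{n/2}\hat g_a(m-N'\xi)+\cO(N^{-\infty})
\]
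whenever $m+aN'\in\ZZ_N^n$, and this is negligible if $m\notin\ZZ^n_{N'}$.
Comparing the two expressions proves \eqref{eq:wave}.

For \eqref{eq:loc}, apply \eqref{eq:entry} with $g=1$ and
$\xi\in N^{-1}\ZZ_N^n$. The terms with $q\neq0$ are negligible, because
$\supp\chi$ stays away from the boundary of the cube. The term $q=0$ is
negligible unless $|m/N'-\xi|\leq N^{-1/2}$. Thus, modulo $\cO(N^{-\infty})$,
$B_N$ sends the frequency $\xi$ to frequencies within $N^{-1/2}$ of the points
$\gamma_a\xi$. After $i_0$ steps all frequencies lie within $i_0N^{-1/2}$ of
$X_{i_0}\subset\cC(M^{-i_0})$, and so in $\cC(c)$ for large $N$.
\end{proof}

\subsection{Comparison of $B_N$ with the transfer operator}

It is convenient to replace $\cL_k$ by a matrix. Let $\pi_k$ be the orthogonal
projection of $\cH_k$ onto the subspace $\cK$ of vectors whose components are
polynomials of degree $<k^2$. Put
\[
L\defeq\pi_k\cL_k\pi_k:\cK\to\cK,\qquad J\defeq\dim\cK\leq k^{2n}d .
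\]
A unit vector of $H$ orthogonal to these polynomials is $\cO(e^{-k^2/C})$ on
$\{|s|\leq1\}$. A holomorphic function bounded by $1$ on $\{|s|<3\}$ is within
$\cO(e^{-k^2/C})$ of such a polynomial in $H$. Hence $\cL_k(I-\pi_k)$ and
$(I-\pi_k)\cL_k$ are $\cO(e^{-k^2/C})$. With $L$ extended by zero, the same is
true of $L^\ell-\cL_k^\ell$ for $1\leq\ell\leq2k$.

By \eqref{eq:pert}, Lemma \ref{l:power} and \S\ref{lm}, we therefore have
$\|L\|\leq C$ and $\|L\|_1\leq Cd$. For fixed $r>0$ and $k\to\infty$,
\begin{equation}
\label{eq:phiL}
\varphi((L/r)^\ell)=\ell d\,\Phi_\ell(r)+o(1)\quad\text{uniformly for }
1\leq\ell\leq k .
\end{equation}
If $\nu$ is continuous at $r$, then also
\begin{equation}
\label{eq:nuL}
\cN(L^\ell,r^\ell)=d\,(\nu(r)+o(1))\quad\text{as }\ell\to\infty,\ \ell\leq k .
\end{equation}

The next proposition says that, modulo $\cO(N^{-\infty})$, the matrices $B_N$ and
$L$ are shift equivalent in the sense of Williams \cite{Wi}.

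\begin{prop}
\label{p:shift}
Let $t=k+i_0$. There are linear maps $R_+:\ell^2(\ZZ_N^n)\to\cK$ and
$R_-:\cK\to\ell^2(\ZZ_N^n)$, of norm $\cO(N^C)$, such that modulo operators of
norm $\cO(N^{-\infty})$
\begin{equation}
\label{eq:shift}
R_+B_N=LR_+,\quad B_NR_-=R_-L,\quad R_+R_-=L^t,\quad R_-R_+=B_N^t .
\end{equation}
\end{prop}

\begin{proof}
In this proof $k$ is large, and $\approx$ means equality up to $\cO(N^{-\infty})$
for vectors $u$, $f$ of polynomially bounded norm. Define the linear functionals
\[
I[g,x](u)=N^{-n/2}\,\psi[g,x]^{\mathsf T}\F_Nu .
\]
The matrix $\F_NB_N$ is symmetric by \eqref{eq:B}, so
$\F_NB_N=B_N^{\mathsf T}\F_N$. For admissible $x$, \eqref{eq:wave} then gives
\begin{equation}
\label{eq:dual}
I[g,x](B_Nu)\approx M^{-n/2}\sum_{a\in\cA}e(N'a\cdot x)\,
I[\chi\cdot(g\circ\gamma_a),\gamma_ax](u).
\end{equation}
Define $S_+:\ell^2(\ZZ_N^n)\to\cH_k$ and $S_-:\cH_k\to\ell^2(\ZZ_N^n)$ by
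\[
(S_+u)_w(s)=I[\chi_{\bar w},\gamma_ws](u),\qquad
S_-f=N^{-n/2}\sum_{w\in\cA^k}\psi[\chi_wf_w,\gamma_{\bar w}0].
\]
Both maps have norm $\cO(N^C)$. The points $\gamma_ws$ with $w\in\cA^k$ and
$|s|\leq2$ are admissible.

\smallskip
{\em Step 1: $S_+B_N\approx\cL_kS_+$.} Let $w=vb$ with $b\in\cA$. Apply
\eqref{eq:dual} with $g=\chi_{\bar w}$ and $x=\gamma_ws$. We have
\[
N'x-\gamma_bs\in\ZZ^n,\qquad\gamma_ax=\gamma_{av}(\gamma_bs),\qquad
\chi\cdot(\chi_{\bar w}\circ\gamma_a)=\chi_{\bar wa}=\chi_{\overline{av}} .
\]
So the right hand side of \eqref{eq:dual} is $(\cL_kS_+u)_{vb}(s)$.

\smallskip
{\em Step 2: $B_NS_-\approx S_-\cL_k$.} Let $w=av$ with $a\in\cA$, and let
$\xi=\gamma_{\bar w}0$. For $b\in\cA$,
\[
N'\xi-\frac aM\in\ZZ^n,\qquad
\gamma_b\xi=\gamma_{\overline{vb}}\,0+\frac a{MN},\qquad\chi_{wb}=\chi_{vb}.
\]
Shifting the frequency by $a/(MN)$ is the same as multiplying the amplitude by
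$e(a\cdot x/M)$. Hence \eqref{eq:wave} gives
\[
B_N\psi[\chi_wf_w,\xi]\approx M^{-n/2}\sum_{b\in\cA}
\psi\big[\chi_{vb}(x)\,e(a\cdot\gamma_bx)f_{av}(\gamma_bx),\
\gamma_{\overline{vb}}\,0\big].
\]
Sum over $a$ and $v$, and compare with \eqref{eq:L}.

\smallskip
{\em Step 3: $S_+S_-\approx\cL_k^k$.} Let $a,b\in\cA^k$, and put $g=\chi_af_a$,
$\xi=\gamma_{\bar a}0$ and $x=\gamma_bs$. Then $N\xi=j_{\bar a}\in\ZZ^n$, and
$\chi_{\bar b}=1$ within distance $c$ of $\xi$. By \eqref{eq:poisson},
\[
I[\chi_{\bar b},x](\psi[g,\xi])\approx e(j_{\bar a}\cdot x)P(x),\qquad
P(x)\defeq\sum_{q\in\ZZ^n,\ |q|\leq cN}\hat g(q)\,e(q\cdot x).
\]
Each derivative of $P$ is $\cO(\|f\|)$ on $\{|\Im x|\leq2/N\}$. At the real point
$\gamma_b0$, near which $g=f_a$, each derivative of $P$ agrees with that of $f_a$
up to $\cO(N^{-\infty})$. Since $|x-\gamma_b0|\leq2/N$, Taylor's formula gives
$P(x)\approx f_a(x)$. Summing over $a$ gives \eqref{eq:Lpow} with $\ell=k$.

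\smallskip
{\em Step 4: $S_-S_+B_N^{i_0}\approx B_N^{k+i_0}$.} By \eqref{eq:loc} it suffices
to show that $S_-S_+u\approx B_N^ku$ for $u=\psi[1,\xi]$ with
$\xi\in N^{-1}\ZZ_N^n\cap\cC(c)$. For such $u$,
\[
(S_+u)_w(s)=\chi_{\bar w}(\xi)\,e(N\xi\cdot\gamma_ws)=e(\xi\cdot(j_w+s)),
\]
and therefore
\begin{equation}
\label{eq:Bk}
S_-S_+u=N^{-n/2}\sum_{w\in\cA^k}e(j_w\cdot\xi)\,\psi[\chi_w,\gamma_{\bar w}\xi].
\end{equation}
Now apply \eqref{eq:wave} to $u$, $k$ times, with successive letters
$w_1,\dots,w_k$. After $i$ steps the amplitude is $\chi_{w_1\cdots w_i}$ and the
frequency is $\gamma_{w_i\cdots w_1}\xi$. The phase acquired at step $i$ is
\[
e(N'w_i\cdot\gamma_{w_{i-1}\cdots w_1}\xi)=e(M^{k-i}w_i\cdot\xi).
\]
The amplitudes belong to a fixed finite set, there are at most $N^n$ terms at
each step, and $\|B_N\|\leq1$. So the errors add up to $\cO(N^{-\infty})$, and we
obtain the right hand side of \eqref{eq:Bk}.

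\smallskip
Finally, $S_-f$ involves only the values of $f$ on $[0,1]^n$, and the components
of $S_+u$ are $\cO(N^C)\|u\|$ on $\{|s|\leq3\}$. Hence $S_-\pi_k\approx S_-$ and
$\pi_kS_+\approx S_+$. The four steps give \eqref{eq:shift} for
$R_+=\pi_kS_+B_N^{i_0}$ and $R_-=S_-|_{\cK}$.
\end{proof}

\section{Some facts about singular values}
\label{sv}

This section is independent of the previous constructions. For a square matrix
$X$ and $\eta>0$ define the regularized logarithmic determinant
\[
D_\eta(X)\defeq\sum_j\log\max(s_j(X),\eta).
\]
It is non-decreasing in $\eta$, and by \eqref{eq:mirsky}
\begin{equation}
\label{eq:lip}
|D_\eta(X)-D_\eta(Y)|\leq\eta^{-1}\|X-Y\|_1 .
\end{equation}
We compare the average of $D_\eta(I-\omega T)$ over the $\ell$-th roots of unity
$\omega$ with $\varphi(T^\ell)/\ell$. The upper bound needs no hypothesis on $T$.

\begin{lem}
\label{l:up}
For a square matrix $T$, $\ell\geq1$ and $0<\eta\leq1/2$,
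\[
\frac1\ell\sum_{\omega^\ell=1}D_\eta(I-\omega T)\leq\frac{\varphi(T^\ell)}\ell
+\Big(\frac1\ell+2\eta(2+\|T\|)^\ell\Big)\|T\|_1 .
\]
\end{lem}

\begin{proof}
On the span of the right singular vectors of $I-\omega T$ with singular value
below $\eta$ we have $\|Tv\|\geq\|v\|/2$. So there are at most $2\|T\|_1$ such
singular values. Raising them to $\eta$ gives a matrix $E_\omega$ with
\[
D_\eta(I-\omega T)=\log|\det(I-\omega T+E_\omega)|,\quad
\|E_\omega\|\leq\eta,\quad\|E_\omega\|_1\leq2\eta\|T\|_1 .
\]
Since $\prod_\omega(I-\omega T)=I-T^\ell$, a telescoping sum shows that the
product of the modified factors, in any fixed order, is $I-T^\ell+E$ with
$\|E\|_1\leq2\ell\eta(2+\|T\|)^\ell\|T\|_1$. By \eqref{eq:horn} and
\eqref{eq:mirsky},
\[
\log|\det(I-T^\ell+E)|\leq\sum_j\log(1+s_j(T^\ell))+\|E\|_1 .
\]
It remains to use $\log(1+s)\leq\log_+s+s^{1/\ell}$ and \eqref{eq:sub}.
\end{proof}

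The lower bound is proved in two stages. First we show that $I-T^\ell$ may be
corrected by a matrix of small rank. The cost of the correction is paid only
once, and not once for each root of unity.

\begin{lem}
\label{l:low}
For square matrices $T,E$ of the same size, $\ell\geq2$ and $\eta>0$,
\[
\sum_{\omega^\ell=1}D_\eta(I-\omega T)\geq\log|\det(I-T^\ell+E)|
-(\rank E)\log(1+\|E\|/\eta).
\]
\end{lem}

\begin{proof}
Let $X$ act on $\ell$-tuples of vectors by $(Xv)_i=v_i-Tv_{i-1}$,
$i\in\ZZ/\ell\ZZ$. The Fourier transform in $i$ shows that $X$ is unitarily
equivalent to $\bigoplus_\omega(I-\omega T)$. So the left hand side equals
$D_\eta(X)$.

Let $\widetilde E=E\oplus0\oplus\cdots\oplus0$ act on the component $v_0$. The
block of $X+\widetilde E$ with indices $1,\dots,\ell-1$ is unipotent, and its
Schur complement is $I-T^\ell+E$. Hence
$\det(X+\widetilde E)=\det(I-T^\ell+E)$.

Take a singular value decomposition $X=USV^*$, and put $S_\eta=\max(S,\eta)$.
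Then
\[
|\det(X+\widetilde E)|
=e^{D_\eta(X)}\,|\det(S_\eta^{-1}S+S_\eta^{-1}U^*\widetilde EV)| .
\]
The matrix $S_\eta^{-1}S$ is a contraction. By \eqref{eq:pert}, at most $\rank E$
singular values of the last matrix exceed $1$, and none exceeds $1+\|E\|/\eta$.
\end{proof}

The second stage, which is the main step, constructs the correction. It has
small rank if few singular values of $A=T^\ell$ are close to $1$, and if $A^2$
expands nearly as much as the singular values of $A$ allow.

\begin{prop}
\label{p:aval}
Let $A$ be a $J\times J$ matrix and let $\Lambda\geq30$. Put
\begin{gather*}
q_1=\cN(A,1),\qquad q_2=\cN(A^2,1),\qquad
q_0=\cN(A,\Lambda^{-2})-\cN(A,\Lambda^2),\\
\kappa=2\varphi(A)-\varphi(A^2)\geq0 .
\end{gather*}
Then there is a matrix $A'$ with $\|A'\|\leq2\max(\|A\|,\Lambda^2)$ such that
\begin{gather}
\label{eq:av1}
\rank(A-A')\leq3q_0+|q_1-q_2|+\frac\kappa{\log\Lambda},\\
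\label{eq:av2}
\log|\det(I-A')|\geq\varphi(A)-q_1\log(2\Lambda)-\frac{30J}\Lambda .
\end{gather}
\end{prop}

\begin{proof}
After a unitary conjugation we may assume that $A=SW$, where $S\geq0$ is diagonal
and $W$ is unitary. Write $S=S_>S_<$ with $S_>=\max(S,1)$ and $S_<=\min(S,1)$.
Let $\Pi$ be the spectral projection of $S$ onto $(1,\infty)$. It has rank $q_1$.

We first show that $\Pi W\Pi$ is well invertible on most of the range of $\Pi$.
The matrix $A^2$ has the singular values of $SWS=S_>YS_>$, where $Y=S_<WS_<$ is a
contraction. By \eqref{eq:horn},
\[
e^{\varphi(A^2)}=\prod_{j\leq q_2}s_j(A^2)\leq e^{2\varphi(A)}\prod_{j\leq q_2}s_j(Y).
\]
Thus $\sum_{j\leq q_2}\log(1/s_j(Y))\leq\kappa$. All the terms are non-negative,
so
\begin{equation}
\label{eq:Y}
\cN(Y,1/\Lambda)\geq q_2-\kappa/\log\Lambda .
\end{equation}

Let $S'$ be obtained from $S$ by replacing the entries in $(1,\Lambda^2]$ by
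$\Lambda^2$, and the entries in $(\Lambda^{-2},1]$ by $0$. This changes at most
$q_0$ entries. With $S'_>$ and $S'_<$ defined as above,
\begin{equation}
\label{eq:Sp}
\|S'_<-\Pi\|\leq\Lambda^{-2},\qquad\|(S'_>)^{-1}-(I-\Pi)\|\leq\Lambda^{-2}.
\end{equation}
The matrix $S'_<WS'_<$ differs from $Y$ by a matrix of rank at most $2q_0$. It
differs from $\Pi W\Pi$ by a matrix of norm at most
$2\Lambda^{-2}\leq1/(2\Lambda)$. By \eqref{eq:Y} and \eqref{eq:pert}, the
$q_1\times q_1$ block $\Pi W\Pi$ has at most
\[
q_1-q_2+2q_0+\kappa/\log\Lambda
\]
singular values not exceeding $1/(2\Lambda)$.

Raise these singular values to $1/(2\Lambda)$, leave the other three blocks of
$W$ unchanged, and call the result $W'$. Then $\|W'\|\leq2$. The matrix $A'=S'W'$
satisfies the norm bound. It also satisfies \eqref{eq:av1}, because
$A'-A=(S'-S)W+S'(W'-W)$.

By \eqref{eq:Sp},
\[
I-A'=S'_>(Z+K),\qquad Z\defeq(I-\Pi)-\Pi W',\qquad\|K\|\leq3\Lambda^{-2}.
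\]
The matrix $Z$ is block triangular. Its diagonal blocks are $-\Pi W'\Pi$ and the
identity, and its off-diagonal block is a contraction. Therefore
$|\det Z|\geq(2\Lambda)^{-q_1}$ and $\|Z^{-1}\|\leq5\Lambda$. In particular
$\|Z^{-1}K\|\leq15/\Lambda\leq1/2$, and
\[
|\det(I+Z^{-1}K)|\geq(1-15/\Lambda)^J\geq e^{-30J/\Lambda}.
\]
Since $\det S'_>\geq e^{\varphi(A)}$, this proves \eqref{eq:av2}.
\end{proof}

\section{Reduction to a deterministic problem}
\label{rdp}

We now use Proposition \ref{p:shift} to set up a Grushin problem for small
perturbations of $B_N$; see \cite{SZ1} for the general formalism. The resulting
determinant is controlled by two deterministic functions,
\[
D_{N^{-2}}(I-L/z)\qquad\text{and}\qquad
m_N(z)\defeq|\{j\leq J:s_j(I-L/z)<N^{-2}\}| .
\]
The perturbation enters only through the norm of the resolvent.

\begin{prop}
\label{p:gru}
For every $r_0>0$ there is $p_1$ such that the following holds for large $N$. If
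$\|E\|\leq N^{-p_1}$, there is a function $F$, holomorphic in
$\{|z|>r_0\}\cup\{\infty\}$ with $F(\infty)=1$, whose zeros are the eigenvalues
of $B_N+E$ in that region, with multiplicities. It satisfies
\begin{equation}
\label{eq:Fup}
\log|F(z)|\leq D_{N^{-2}}(I-L/z)+1
\end{equation}
and, for $z\notin\Spec(B_N+E)$,
\begin{equation}
\label{eq:Flow}
\begin{split}
\log|F(z)|\geq{}&D_{N^{-2}}(I-L/z)-1\\
&-m_N(z)\log\Big(N^{p_1}\big(1+\|(B_N+E-z)^{-1}\|\big)\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Put $\zeta=1/z$, so that $|\zeta|<1/r_0$. With $t$ and $R_\pm$ from Proposition
\ref{p:shift}, define on $\ell^2(\ZZ_N^n)\oplus\cK$
\begin{gather*}
\cP(\zeta)=\begin{pmatrix}I-\zeta(B_N+E)&R_-\\
-\zeta^tR_+&\sum_{0\leq i<t}(\zeta L)^i\end{pmatrix},\\
\cE^0(\zeta)=\begin{pmatrix}\sum_{0\leq i<t}(\zeta B_N)^i&-R_-\\
\zeta^tR_+&I-\zeta L\end{pmatrix}.
\end{gather*}
Since $t=\cO(\log N)$, both have norm at most $N^{C_0}$ when $\|E\|\leq1$, with
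$C_0$ depending on $r_0$. For $E=0$,
\[
\cP\cE^0-I=\begin{pmatrix}\zeta^t(R_-R_+-B_N^t)&\zeta(B_NR_--R_-L)\\
\zeta^t\sum_{i<t}\zeta^i(L^iR_+-R_+B_N^i)&\zeta^t(R_+R_--L^t)\end{pmatrix},
\]
which is $\cO(N^{-\infty})$ by \eqref{eq:shift}. For general $E$ there is an
additional error $\cO(N^{C_0}\|E\|)$.

Take $p_1=2C_0+n+4$. By a Neumann series, $\cP(\zeta)$ is invertible, and the
lower right block $E_{-+}(\zeta)$ of its inverse satisfies
\begin{equation}
\label{eq:Emp}
\|E_{-+}(\zeta)-(I-\zeta L)\|\leq N^{-n-3}.
\end{equation}
This block is holomorphic in $\zeta$, and $E_{-+}(0)=I$. Put
$F(z)=\det E_{-+}(1/z)$. The Schur complement formulas read
\begin{gather*}
\det(I-\zeta(B_N+E))=\det\cP(\zeta)\,\det E_{-+}(\zeta),\\
E_{-+}(\zeta)^{-1}=\sum_{i<t}(\zeta L)^i+\zeta^tR_+(I-\zeta(B_N+E))^{-1}R_- .
\end{gather*}
The first identifies the zeros of $F$. In the second we use
$(I-\zeta X)^{-1}=I+X(z-X)^{-1}$ to obtain
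\begin{equation}
\label{eq:Einv}
\|E_{-+}(\zeta)^{-1}\|\leq N^{p_1}\big(1+\|(B_N+E-z)^{-1}\|\big).
\end{equation}

By \eqref{eq:Emp} and \eqref{eq:pert}, for every $j\leq J$,
\[
\log s_j(E_{-+})\leq\log\max(s_j(I-\zeta L),N^{-2})+N^{-n-1}.
\]
If $s_j(I-\zeta L)\geq N^{-2}$, then also
\[
\log s_j(E_{-+})\geq\log s_j(I-\zeta L)-2N^{-n-1}.
\]
For the remaining $m_N(z)$ indices we bound $s_j(E_{-+})$ from below using
\eqref{eq:Einv}, and note that their terms in $D_{N^{-2}}(I-\zeta L)$ are
negative. Since $\delta<n$, we have $J\leq N^n$ for large $N$. Summing over $j$
gives \eqref{eq:Fup} and \eqref{eq:Flow}.
\end{proof}

\section{Proof of Theorem}
\label{pot}

Parts (ii) and (iii) were proved in \S\ref{lm}. Part (i) rests on the following
asymptotics.

\begin{prop}
\label{p:det}
For every $r>0$,
\begin{equation}
\label{eq:Dup}
\limsup_{N\to\infty}\ \sup_{|z|=r}\frac1dD_{N^{-1}}(I-L/z)\leq\Phi(r).
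\end{equation}
If $\nu$ is continuous at $r$, then
\begin{equation}
\label{eq:Dlow}
\liminf_{N\to\infty}\frac1{2\pi d}\int_0^{2\pi}
D_{N^{-2}}\big(I-L/(re^{i\theta})\big)\,d\theta\geq\Phi(r).
\end{equation}
\end{prop}

We postpone the proof and first derive the theorem. Since
$D_{N^{-2}}\leq D_{N^{-1}}$, the proposition shows that $d^{-1}D_{N^{-1}}(I-L/z)$
and $d^{-1}D_{N^{-2}}(I-L/z)$ both tend to $\Phi(|z|)$ in $L^1$ of the circle
$|z|=r$, for all but countably many $r$. By Fubini's theorem they tend to
$\Phi(|z|)$ locally in measure on $\CC\setminus\{0\}$. By the definition of $m_N$,
\[
m_N(z)\log N\leq D_{N^{-1}}(I-L/z)-D_{N^{-2}}(I-L/z).
\]
Hence $d^{-1}m_N\log N\to0$ locally in measure. This is the bound on small
singular values announced in \S\ref{int}.

By a diagonal argument we can fix a sequence $K_N\to\infty$ such that
\begin{equation}
\label{eq:meas}
\Big|\frac1dD_{N^{-2}}(I-L/z)-\Phi(|z|)\Big|+\frac{K_N\,m_N(z)\log N}{d}
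\longrightarrow0
\end{equation}
locally in measure on $\CC\setminus\{0\}$. This leads to a deterministic
criterion, which applies in particular with $E_N=0$.

\begin{prop}
\label{p:crit}
Let $r_0$ and $p_1$ be as in Proposition \ref{p:gru}, and suppose that
$\|E_N\|\leq N^{-p_1}$ for large $N$. Then \eqref{eq:jen} holds for $B_N+E_N$ and
every $r>r_0$.

Suppose in addition that, for every closed disc $U\subset\{|z|>r_0\}$ of positive
radius,
\begin{equation}
\label{eq:res}
\liminf_{N\to\infty}\ \area\{z\in U:\|(B_N+E_N-z)^{-1}\|\leq N^{K_N}\}>0 .
\end{equation}
Then $|\Spec(B_N+E_N)\cap\Omega|=N^\delta\mu(\Omega)+o(N^\delta)$ for all Borel
sets with $\overline\Omega\subset\{|z|>r_0\}$ and $\mu(\partial\Omega)=0$.
\end{prop}

\begin{proof}
Let $F_N$ be given by Proposition \ref{p:gru}, and put $u_N=d^{-1}\log|F_N|$. By
Jensen's formula in the variable $1/z$, the mean of $u_N$ over $|z|=r$ is
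$d^{-1}\sum_\lambda\log_+(|\lambda|/r)$. The first claim now follows from
\eqref{eq:Fup}, \eqref{eq:Dup} and \eqref{eq:lap}.

The functions $u_N$ are subharmonic in $\{|z|>r_0\}$. They are uniformly bounded
above, because \eqref{eq:lip} gives
\[
D_{N^{-2}}(I-L/z)\leq D_1(I-L/z)\leq\|L\|_1/|z|\leq Cd/r_0 .
\]
By \eqref{eq:Fup} and \eqref{eq:Dup},
\begin{equation}
\label{eq:u1}
\limsup_{N\to\infty}u_N(z)\leq\Phi(|z|),\qquad|z|>r_0 .
\end{equation}
By \eqref{eq:meas} and \eqref{eq:res}, each disc $U$ contains points $z_N$ at
which the resolvent has norm at most $N^{K_N}$, and along which the left hand
side of \eqref{eq:meas} tends to zero. Applying \eqref{eq:Flow} at these points
gives
\begin{equation}
\label{eq:u2}
\liminf_{N\to\infty}\ \sup_{z\in U}\big(u_N(z)-\Phi(|z|)\big)\geq0 .
\end{equation}

We use two standard facts \cite[Theorem 4.1.9]{Ho}. A sequence of subharmonic
functions on a connected open set, locally uniformly bounded above, either tends
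to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$
to a subharmonic function $u$. Along such a subsequence,
$\limsup\,\sup_U(u_N-g)\leq\sup_U(u-g)$ for compact $U$ and continuous $g$.

By \eqref{eq:u2}, no subsequence of $u_N$ tends to $-\infty$ locally uniformly.
Let $u$ be any subsequential limit. By \eqref{eq:u1}, $u(z)\leq\Phi(|z|)$ almost
everywhere. By \eqref{eq:u2}, $\sup_U(u-\Phi(|\cdot|))\geq0$ for every disc $U$.
Shrinking $U$ to a point and using upper semicontinuity, we get
$u(z)\geq\Phi(|z|)$ everywhere. Hence $u_N\to\Phi(|\cdot|)$ in $L^1_{\rm loc}$.

Taking Laplacians and using \eqref{eq:lap}, we see that the eigenvalue counting
measure, divided by $d$, tends vaguely to $\mu$ on $\{|z|>r_0\}$. All of these
measures are supported in $\{|z|\leq2\}$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem]
Tao and Vu \cite[Theorem 2.1]{TV} proved the following. Let $Q$ be an $m\times m$
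matrix whose entries are independent copies of a fixed complex random variable
with finite non-zero variance. For all $\alpha,\beta>0$ there are $\beta',C$ such
that
\[
\PP\big(\|(X+Q)^{-1}\|\geq m^{\beta'}\big)\leq Cm^{-\alpha}
\]
for every deterministic $X$ with $\|X\|\leq m^\beta$. (The norm is infinite if
the matrix is singular.) So for each integer $q\geq1$ there is $b(q)$ such that
\begin{equation}
\label{eq:TV}
\PP\big(\|(X+Q_N)^{-1}\|>N^{b(q)}\big)\leq\frac1N\quad\text{if }
\|X\|\leq N^{q+1},\ N\geq b(q).
\end{equation}
Choose integers $p_N\to\infty$ so slowly that $p_N+b(p_N)\leq\min(K_N,N)$ for
large $N$. This choice does not depend on $r_0$.

Given $r_0$, put $p_0=p_1+n+1$. Let $p$, which may depend on $N$, satisfy
$p_0\leq p\leq p_N$ for large $N$. This covers both a constant $p\geq p_0$ and
$p=p_N$. Put $E_N=N^{-p}Q_N$.

The squared Hilbert--Schmidt norm of $Q_N$ has expectation $N^{2n}$. By Markov's
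inequality, $\|E_N\|\leq N^{-p_1}$ outside an event of probability at most
$N^{-2}$.

Fix a disc $U$. For $z\in U$ and large $N$, apply \eqref{eq:TV} with $q=p_N$ and
$X=N^p(B_N-z)$. This gives
\[
\PP\big(\|(B_N+E_N-z)^{-1}\|>N^{K_N}\big)\leq1/N .
\]
By Fubini's theorem and Markov's inequality, the set in \eqref{eq:res} covers at
least half of $U$ outside an event of probability at most $2/N$.

These probabilities are summable over $N=M^k$. By the Borel--Cantelli lemma,
almost surely $\|E_N\|\leq N^{-p_1}$ for large $N$, and \eqref{eq:res} holds for
all discs with rational centre and radius, hence for all discs. Proposition
\ref{p:crit} now gives \eqref{eq:tm}. For $p=p_N$ we apply this with $r_0=1/i$,
$i=1,2,\dots$.
\end{proof}

It remains to prove Proposition \ref{p:det}. The results of \S\ref{sv} concern
averages over the argument of $z$. To get the pointwise bound \eqref{eq:Dup}, and
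with it the equidistribution in the angle, we need an approximate rotational
symmetry. It comes from the marker construction familiar from Rokhlin's lemma.

\begin{lem}
\label{l:rot}
For $|\omega|=1$ there are unitary operators $U_\omega$ on $\cK$ such that
$\|U_\omega^{-1}LU_\omega-\omega L\|_1=o(d)$ as $k\to\infty$, uniformly in
$\omega$.
\end{lem}

\begin{proof}
Fix a word $y=y_1\cdots y_m$. For $w\in\cA^k$ let $\tau(w)$ be the position of the
first occurrence of $y$ in $w$, with $\tau(w)=0$ if there is none. Put
$(U_\omega f)_w=\omega^{\tau(w)}f_w$.

Call $w=vb$, $b\in\cA$, {\em good} if $y$ occurs in $v$ and $v$ does not begin
with $y_2\cdots y_m$. In that case $\tau(av)=\tau(vb)+1$ for all $a\in\cA$. By
\eqref{eq:L}, the block row of $U_\omega^{-1}LU_\omega-\omega L$ with index $w$
then vanishes. Every other block row has trace norm at most $2\|G_1\|_1$.

The proportion of words which are not good is at most
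\[
|\cA|^{1-m}+(1-|\cA|^{-m})^{\lfloor(k-1)/m\rfloor}.
\]
Since $|\cA|\geq2$, this tends to $0$ if $m=m(k)\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:det}]
Let $|z|=r$ and $T=L/z$. Constants may now depend on $r$. All estimates are
uniform in the argument of $z$.

\smallskip
{\em The upper bound.} Fix $\ell\geq1$ and $0<\eta\leq1/2$. By Lemma \ref{l:rot}
and \eqref{eq:lip}, $D_\eta(I-\omega T)=D_\eta(I-T)+o(d)$ for $|\omega|=1$. For
$N\geq1/\eta$, Lemma \ref{l:up} and \eqref{eq:phiL} therefore give
\[
\frac1dD_{N^{-1}}(I-T)\leq\frac1dD_\eta(I-T)
\leq\Phi_\ell(r)+\frac C\ell+C^\ell\eta+o(1).
\]
Let $N\to\infty$, then $\eta\to0$, and then $\ell\to\infty$. This proves
\eqref{eq:Dup}.

\smallskip
{\em The lower bound.} Now take $\ell=\lfloor k/2\rfloor$. Fix $0<\epsilon<1$ such
that $\nu$ is continuous at $re^{\pm2\epsilon}$, and put
\[
\theta_\epsilon=\nu(re^{-2\epsilon})-\nu(re^{2\epsilon}).
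\]
We apply Proposition \ref{p:aval} with $A=T^\ell$ and $\Lambda=e^{\epsilon\ell}$.

Since $2\ell\leq k$, both \eqref{eq:phiL} and \eqref{eq:nuL} apply to $A^2$ as
well as to $A$. They give
\begin{gather*}
q_1=d\,\nu(r)+o(d),\qquad q_2=d\,\nu(r)+o(d),\qquad q_0=d\,\theta_\epsilon+o(d),\\
\varphi(A)=\ell d\,(\Phi(r)+o(1)),\\
\kappa=2\ell d\,\big(\Phi_\ell(r)-\Phi_{2\ell}(r)\big)+o(1)=o(\ell d).
\end{gather*}
We also have $J/\Lambda\leq k^{2n}e^{-\epsilon\ell}d=o(d)$. Hence $E=A-A'$
satisfies
\begin{gather*}
\rank E\leq d\,(3\theta_\epsilon+o(1)),\qquad\|E\|\leq e^{C\ell},\\
\log|\det(I-T^\ell+E)|\geq\ell d\,\big(\Phi(r)-\epsilon\nu(r)-o(1)\big),
\end{gather*}
with $C$ independent of $\epsilon$.

We use Lemma \ref{l:low} with this $E$ and $\eta=N^{-2}$. Because $\ell$ is
comparable to $\log N$, we have $\log(1+\|E\|/\eta)\leq C\ell$. Thus
\[
\frac1{\ell d}\sum_{\omega^\ell=1}D_{N^{-2}}(I-\omega L/z)
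\geq\Phi(r)-\epsilon\nu(r)-C\theta_\epsilon-o(1).
\]
Averaging the left hand side over the argument of $z$ gives the mean in
\eqref{eq:Dlow}. Let $N\to\infty$ and then $\epsilon\to0$. Since $\nu$ is
continuous at $r$, we have $\theta_\epsilon\to0$, and \eqref{eq:Dlow} follows.
\end{proof}

\end{document}
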